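\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\epf}{\ \ $\Box$\par\vspace{.3cm}}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Minimal presentations of free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a free group $F$ of finite rank $r$ and every $n\geq 2$, it is shown that $\gamma_n(F)$ is the normal closure of $\frac1n\sum_{d\mid n}\mu(d)r^{n/d}$ commutators of weight $n$ in conjugates of the generators and their inverses. This number is the least possible, and it follows that all finitely generated free nilpotent groups are efficient. The corresponding result is obtained for the lower central quotients of right-angled Artin groups.
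\end{abstract}
\maketitle

\noindent Key words and phrases: free nilpotent group, lower central series, basic commutator, deficiency, efficient presentation, median graph.

\par\vspace{.25cm}\noindent MSC2020: 20F05, 20F12, 20F14, 20F18, 20F36.

\section{Introduction}

Let $F$ be a free group of finite rank $r$, and $\gamma_n(F)$ the $n$th term of its lower central series. A set of normal generators of $\gamma_n(F)$ must generate the free abelian group $\gamma_n(F)/\gamma_{n+1}(F)$, and so, by Witt's formula (\cite{Hall}, Chapter 11), it has at least
$$
W(r,n)=\frac1n\sum_{d\mid n}\mu(d)\,r^{n/d}
$$
elements. The problem of minimal presentations of the free nilpotent group $F/\gamma_n(F)$ is whether this bound is attained. The difficulty is that relators lifting a basis of $\gamma_n(F)/\gamma_{n+1}(F)$ give a group $G$ with $\gamma_n(G)=\gamma_{n+1}(G)$, and this alone does not make $G$ nilpotent.

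The problem goes back to C.~C.~Sims \cite{Sims}, who solved it for $n\leq4$ and asked whether the basic commutators of weight $n$ always serve as defining relators. Jackson, Gaglione and Spellman \cite{JGS2} showed that they do for $n=5$; for further cases of small weight and rank see \cite{Jackson}, \cite{MM}. The presentations of this kind known for general $n$ also use basic commutators of higher weights, up to about $2n$ (see \cite{JGS1}). To our knowledge, the least number of relators was not known for large $n$ in any rank $r\geq2$.

We prove that, for all $r$ and $n$, the subgroup $\gamma_n(F)$ is the normal closure of $W(r,n)$ commutators of weight $n$ in conjugates of the generators and their inverses. Thus, for $n\geq 2$, the deficiency of $F/\gamma_n(F)$ is $r-W(r,n)$. It follows also that the basic commutators of weight $n$ become defining relators after multiplication by suitable elements of $\gamma_{n+1}(F)$. Whether these factors can be omitted, which is the literal form of Sims's question, is not decided here. The proof works for every right-angled Artin group in place of $F$, and is given in that generality (Theorem \ref{main}).

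\section{Frames}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. To make an element $w$ central, we shall kill its commutators with certain elements $\lambda$, one at a time, and then treat each of these commutators in the same way. Relators are saved by the following observation: if $w$ commutes with $h$ and with $[h,\lambda]$, then $w^\lambda w^{-1}$ already commutes with $h^\lambda$. The structures of this section keep track of the conjugates which arise when this is used repeatedly. They are built from gates and convex expansions of median graphs (see \cite{Mulder}), and resemble the blow-ups of Salvetti complexes of \cite{CSV}; all that we need about them is proved below.

\par\vspace{.25cm}
Two points of $\mathbb Z^m$ which differ by the unit vector $e_p$ are joined by an edge of \emph{direction} $p$. A finite non-empty set $D\subset\mathbb Z^m$ is \emph{median} if it is connected and closed under the coordinatewise median $\med(y,y',y'')$. A \emph{box} is a product of intervals, called its \emph{sides}, and a \emph{block} of $D$ is a non-empty intersection of $D$ with a box. For a block $Y$, let $\Pi(Y)$ be the smallest box containing it, so that $Y=D\cap\Pi(Y)$, and let $\pi_Y:\mathbb Z^m\to\Pi(Y)$ be the nearest point map. Note that $\med(y,y',z)\in Y$ for $y,y'\in Y$ and $z\in D$.

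\begin{lemma}\label{gate}
A block $Y$ of a median set $D$ is connected, and $\pi_Y(D)=Y$.
\end{lemma}

\pf For $y,y'\in Y$, the map $z\mapsto\med(y,y',z)$ takes a path from $y$ to $y'$ in $D$ to such a path in $Y$. So $Y$ is connected, and it projects onto each side of $\Pi(Y)$. Let $z\in D$ and $z'=\pi_Y(z)$, and choose $y\in Y$ nearest to $z'$. If $y_q\neq z'_q$, take $y'\in Y$ with $y'_q=z'_q$. Then $\med(y,y',z')=\med(y,y',z)$ is a point of $Y$ nearer to $z'$. Hence $y=z'$.\epf

Suppose now that $D\subseteq[0,k_1]\times\dots\times[0,k_m]$, with all $k_p\geq1$. A \emph{$p$-line} is a set of $k_p+1$ points of this box which differ only in the $p$th coordinate. We assume that $D$ contains a $p$-line for every $p$. Let $\Gamma(D)$ be the graph on $\{1,\dots,m\}$ in which distinct $p$ and $q$ are joined, written $p\sim q$, if $D$ contains a full rectangle $[0,k_p]\times[0,k_q]$, the other coordinates being fixed. For a block $Y$, put
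$$
K(Y)=\{p\mid \text{the $p$th side of $\Pi(Y)$ is }[0,k_p]\}.
$$
By Lemma \ref{gate}, $p\in K(Y)$ if and only if $Y$ contains a $p$-line; in that case $Y$ contains every $p$-line of $D$ which it meets.

For $p\in K(Y)$, write the union of the $p$-lines in $Y$ as $B\times[0,k_p]$, the $p$th coordinate being displayed separately. This set is a block. Indeed, by Lemma \ref{gate}, it consists of the points of $Y$ whose other coordinates lie within the boxes of both levels $Y\cap\{y_p=0\}$ and $Y\cap\{y_p=k_p\}$. Applying $\pi_Y$ to rectangles, we get
\begin{equation}\label{link}
K(B\times\{0\})=\{q\in K(Y)\mid q\sim p\}.
\end{equation}

Let $G$ be a group. A \emph{connection} on $D$ assigns to every oriented edge $(y,z)$ an element $g(y,z)=g(z,y)^{-1}$ of $G$. The \emph{holonomy} of a unit square at one of its vertices is the product of these elements around the square, starting there; it is defined up to inversion. If the $p$-line through $y$ lies in $D$, let $\lambda_p(y)$ be the product along this line from $y$ up to level $k_p$, followed by the product from level $0$ up to $y$. A function $w$ from a subset of $D$ to $G$ is \emph{parallel} if $w(z)=w(y)^{g(y,z)}$ for every edge of that subset. A function of points, or of oriented edges, is \emph{periodic in direction $p$} if it agrees on any two of its arguments which differ by the translation $k_pe_p$, and \emph{periodic} if this holds for all $p$.

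\par\vspace{.25cm}
A \emph{frame} over $G$ is a median set $D\ni0$ as above, with a periodic connection and with the following additional data. To some of the numbers $c\leq m+1$ is attached a condition
$$
y_p\in\{i,i+1\},\quad y_q\in\{j,j+1\}\qquad(p<q<c,\ \ 0\leq i<k_p,\ \ 0\leq j<k_q),
$$
and the unit squares of $D$ with directions $p,q$ which satisfy it are called \emph{$c$-squares}. We require:
\begin{itemize}
\item[(F1)] a unit square which is not a $c$-square for any $c$ has trivial holonomy;
\item[(F2)] if $y$ is a vertex of a $c$-square with $c\leq m$, then the $c$-line through $y$ lies in $D$, and the holonomy of the square at $y$ is $\lambda_c(y)^{\pm1}$;
\item[(F3)] if $y\in D$ and $y_p=k_p$, then $y-e_p\in D$.
\end{itemize}
A \emph{state} on a frame is a pair $(Y,w)$, where $Y$ is a block and $w:Y\to G$ is parallel and periodic. All the values of $w$ are then conjugate. The state is \emph{good} if:
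\begin{itemize}
\item[(S1)] every $(m+1)$-square lies in $Y$, and has holonomy $w(y)^{\pm1}$ at each of its vertices $y$;
\item[(S2)] if $Y$ contains a $c$-square with $c\leq m$, then $c\in K(Y)$;
\item[(S3)] for no $p$ is the $p$th side of $\Pi(Y)$ equal to $\{k_p\}$.
\end{itemize}
Frames, states and good states over $G$ give the same objects over any quotient of $G$.

\begin{lemma}\label{extend}
Let $(Y,w)$ be a state on a frame $D$, with $Y\neq D$. Then there are a direction $p\notin K(Y)$ and a block $Z\supset Y$ with $K(Z)=K(Y)\cup\{p\}$, such that $w$ extends to a parallel function on $Z$ which is periodic in all directions other than $p$. If $(Y,w)$ is good, then $(Z,w)$ satisfies {\rm(S1)--(S3)} and $Z$ contains no $p$-square.
\end{lemma}

\pf Among the edges of $D$ with exactly one end in $Y$, choose one whose direction $p$ is largest. Enlarge the $p$th side of $\Pi(Y)$ by one so as to include this edge, and let $Y'$ be the resulting block. By Lemma \ref{gate}, every $y'\in Y'\setminus Y$ is joined to $y=\pi_Y(y')\in Y$ by an edge of direction $p$. Put $w(y')=w(y)^{g(y,y')}$. The extension is periodic in the directions other than $p$, because the connection is.

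An edge $(y',z')$ of $Y'\setminus Y$ spans a unit square with its projection $(y,z)$. To see that $w$ is parallel along $(y',z')$, we must show that $w(y)$ commutes with the holonomy of this square at $y$. By (F1) we may suppose that it is a $c$-square; then $c>p$. If $c\leq m$, the $c$-line through $y$ lies in $D$ by (F2), and so in $Y$ by the choice of $p$. As $w$ is parallel and periodic on that line, $w(y)$ commutes with $\lambda_c(y)$, as required.

The case $c=m+1$ is excluded by the following \emph{standing convention, which is part of the hypothesis of the lemma: either the state is good, or the frame has no $(m+1)$-squares.}

Suppose that $(Y,w)$ is good. Conditions (S1) and (S3) clearly hold for $Y'$. A $c$-square of $Y'$ with $c\leq m$ either projects under $\pi_Y$ to a $c$-square of $Y$, or is of the kind just considered. In both cases $c\in K(Y)$. This gives (S2), and shows that $c\neq p$.

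If $p\in K(Y')$, take $Z=Y'$. Otherwise $(Y',w)$ is again a state satisfying the hypothesis, with $K(Y')=K(Y)$, and we repeat the step.\epf

Keep the notation of Lemma \ref{extend}, and put $k=k_p$. Let $C\times[0,k]$ and $B\times[0,k]$ be the unions of the $p$-lines in $D$ and in $Z$ respectively. For $b\in B$ set
\begin{equation}\label{defect}
w_0(b)=w(b,0),\qquad w_1(b)=w(b,k),\qquad u(b)=w_1(b)w_0(b)^{-1}=[\lambda_p(b,0),\,w_0(b)^{-1}].
\end{equation}
The connection is the same on $B\times\{0\}$ and $B\times\{k\}$, so that $w_0$, $w_1$ and $u$ are all parallel and periodic on $B\times\{0\}$. By (\ref{link}), $(B\times\{0\},u)$ is a state with
$$
K(B\times\{0\})=L:=\{q\in K(Y)\mid q\sim p\}.
$$
Over the quotient of $G$ by the normal closure of any one value of $u$, the pair $(Z,w)$ is a state, and it is good if $(Y,w)$ is.

\par\vspace{.25cm}
When $(Y,w)$ is good, we can enlarge the frame by a new direction $v=m+1$ which carries $w$. Replace $k_p$ by $k+1$, put $k_v=2$, and define
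\begin{align*}
D^+&=D\cup(C\times\{k+1\}), & Z^+&=Z\cup(B\times\{k+1\}),\\
D^-&=(D^+\times\{0\})\cup(Z\times[0,2]), & D^*&=(D^+\times\{0\})\cup(Z^+\times[0,2]).
\end{align*}
On $D^+$, the new edges of direction $p$ carry $1$, and $C\times\{k+1\}$ carries a copy of the connection on $C\times\{0\}$. Every level $y_v=\mathrm{const}$ of $D^*$ carries the connection of $D^+$. The edge from $y_v=0$ to $y_v=1$ carries $w(z)$ over a point $z\in Z$, and $w_0(b)$ over a point $(b,k+1)$. The edges from $y_v=1$ to $y_v=2$ carry $1$. The old conditions for $c$-squares are retained, and to $m+2$ we attach the condition $y_p\in\{k,k+1\}$, $y_v\in\{0,1\}$. The subset $D^-\subset D^*$ receives the induced structure. Finally, let
$$
Y^*=B\times\{k,k+1\}\times\{0,1\},\qquad
u^*=\begin{cases}w_1w_0^{-1}&\text{where }y_v=0,\\ w_0^{-1}w_1&\text{where }y_v=1.\end{cases}
$$

\begin{lemma}\label{enlarge}
The sets $D^-$ and $D^*$ are frames, and $D^-$ has no $(m+2)$-squares. The graphs $\Gamma(D^-)$ and $\Gamma(D^*)$ are obtained from $\Gamma(D)$ by adding the vertex $v$, joined to $K(Y)$ and to $K(Y)\cup\{p\}$ respectively. The pair $(Y^*,u^*)$ is a good state on $D^*$, with $K(Y^*)=L$.
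\end{lemma}

\pf The set $D^+$ is median. For, if two of three given points are new, their median lies above the block $C\times\{k\}$; and if only one is new, it can be replaced by its neighbour in $D$. Both $Z$ and $Z^+$ are blocks of $D^+$. Hence $D^-$ and $D^*$ are median, since a median with $y_v>0$ comes from a triple with two points over $Z$, respectively $Z^+$. The connection is periodic by construction, and (F3) follows from (F3) for $D$ and (S3) for $Z$. We have $\Gamma(D^+)=\Gamma(D)$ and, as blocks of $D^+$, $K(Z)=K(Y)$ and $K(Z^+)=K(Y)\cup\{p\}$. This identifies the graphs.

Next we locate the $c$-squares of $C\times\{0\}$, and so those of $C\times\{k+1\}$. The translates of such a square to the levels $0,\dots,k$ are all $c$-squares of $D$. They cannot all lie in $Y$, as $p\notin K(Y)$. Therefore, by (S1) and (F2),
\begin{equation}\label{new}
\begin{gathered}
\text{a $c$-square of $C\times\{0\}$ has $c\leq m$; if $c\neq p$, then $c\sim p$}\\
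\text{and the $c$-lines through its vertices lie in $C\times\{0\}$.}
\end{gathered}
\end{equation}

We check (F1). A square of $C\times\{k+1\}$ is a copy of one in $C\times\{0\}$, and a square of $D^+$ with a new edge of direction $p$ has trivial holonomy because the connection of $D$ is periodic. A square with an edge of direction $v$ has trivial holonomy, unless it is an $(m+2)$-square, because $w$ and $w_0$ are parallel.

For $c\leq m$, condition (F2) holds on $D^+$ by (\ref{new}); for $c=p$ one uses that the old values of $\lambda_p$ are unchanged, and that its values at the levels $0$ and $k+1$ agree. If $Z$ or $Z^+$ contains such a $c$-square, then $Z$ contains one, so $c\in K(Y)$ by Lemma \ref{extend}. The $c$-lines through its vertices then lie in $Z$, respectively $Z^+$, and (F2) holds at the levels $y_v=1,2$ as well. By (S1) and (\ref{new}), all $v$-squares lie over $Z$. Over a point $z\in Z$ the $v$-line lies in $D^-$ and $\lambda_v=w(z)$, so that (S1) gives (F2) for $c=v$.

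The $(m+2)$-squares are the squares $\{b\}\times\{k,k+1\}\times\{0,1\}$, $b\in B$. None lies in $D^-$, and their holonomies are the values of $u^*$. The function $u^*$ is parallel and periodic, since $w_0$ and $w_1$ are and $u^{w_0}=u^{w_1}=w_0^{-1}w_1$. As $k\geq1$ and $k_v=2$, we have $K(Y^*)=L$. A $c$-square of $Y^*$ with $c\leq m+1$ is a translate of a $c$-square of $B\times\{0\}$, so $c\in L$ by (\ref{new}) and Lemma \ref{extend}. Finally, if $b\in B$ and $b_q=k_q$, then $b-e_q\in B$ by (F3) for $D$ and (S3) for $Z$. Thus (S1)--(S3) hold.\epf

An enlargement can be undone in two steps, with no loss in the old directions.

\begin{lemma}\label{retreat}
{\rm(i)} For every state $(X,f)$ on $D^*$ there is a state $(X',f')$ on $D^-$ with $K(X')=K(X)$.

{\rm(ii)} For every state $(X,f)$ on $D^-$ there is a state $(X',f')$ on $D$ with $K(X')=K(X)\setminus\{v\}$.

In both cases the values of $f'$ are among those of $f$.
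\end{lemma}

\pf In either case, the lowest level $y_v=\mathrm{const}$ of $X$ is a copy of a block $X_0$ of $D^+$, onto which the whole of $X$ projects. With the restriction of $f$, it gives a state on $D^+$ with $K(X_0)=K(X)\setminus\{v\}$.

(i) If $v\notin K(X)$, take $X'=X_0\times\{0\}$. Let $v\in K(X)$. If $X$ lies in the level $y_p=k+1$, translate it, together with $f$, to the level $y_p=0$; this gives a block of $D^-$ with the same connection. Otherwise take $X'=X\cap D^-$. It contains $X_0\times\{0\}$, and it contains a $v$-line, because a $v$-line of $X$ at level $k+1$ can be moved within $X$ to level $k$.

(ii) Let $I$ be the $p$th side of $\Pi(X_0)$. If $I=\{k+1\}$, translate $X_0$ to level $0$. If $I=[0,k]$, delete the level $k$; by (F3), the other sides are unchanged. In all other cases take $X'=X_0\cap D$, which again leaves the other sides unchanged. Then $p\in K(X')$ only if $I=[0,k+1]$, and in this case $f$ is periodic on $X'$ because the new edges of direction $p$ carry $1$.\epf

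\section{The subgroup $\gamma_n(F)$}

Let $\Lambda$ be a simple graph on the vertices $1,\dots,r$, and
$$
A=\langle x_1,\dots,x_r\mid [x_i,x_j]=1\text{ for the edges }\{i,j\}\text{ of }\Lambda\rangle
$$
its right-angled Artin group; thus $A=F$ if there are no edges. For a graph $\Gamma$ whose vertices $p$ have positive integer weights $|p|$, define the weight $|\sigma|$ of a clique (in particular, of an edge) as the sum of the weights of its vertices, and put
$$
P(\Gamma)=\sum_{\sigma}(-1)^{\#\sigma}\,t^{|\sigma|},
$$
the sum being over all cliques, including the empty one. A set of vertices is regarded as an induced subgraph. If $\Gamma'$ is obtained from $\Gamma$ by adding a vertex of weight $d$ joined to a set $K$, then
\begin{equation}\label{cone}
P(\Gamma')=P(\Gamma)-t^dP(K).
\end{equation}
We use the following known fact (\cite{DK}; \cite{PS}, Theorem 3.4): the groups $\gamma_d(A)/\gamma_{d+1}(A)$ are free abelian, and their ranks $\phi_d$ satisfy
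\begin{equation}\label{ranks}
\prod_{d\geq1}(1-t^d)^{\phi_d}=P(\Lambda),
\end{equation}
all vertices of $\Lambda$ having weight $1$. For $A=F$ this is Witt's formula $\phi_d=W(r,d)$.

By a \emph{commutator of weight $1$} we mean a conjugate of some $x_i^{\pm1}$, and by a \emph{commutator of weight $d>1$} an element $[a,b]$, where $a$ and $b$ are commutators whose weights add up to $d$. The commutators of weight $d$ lie in $\gamma_d(A)$, and form a set closed under conjugation and inversion.

\begin{theorem}\label{main}
For every $n\geq2$, the subgroup $\gamma_n(A)$ is the normal closure in $A$ of $\phi_n$ commutators of weight $n$. In particular, $\gamma_n(F)$ is the normal closure in $F$ of $W(r,n)$ commutators of weight $n$.
\end{theorem}

\pf We construct a finite forest with $r$ roots. Every node $\nu$ has a weight $d=d(\nu)\leq n$ and carries a commutator $a_\nu\in A$ of weight $d$. The nodes of weight $n$ have no children. A node of weight $d<n$ also carries a normal subgroup $N_\nu$ of $A$, a frame $D$ over $A/N_\nu$ whose directions $p$ have weights $|p|$, and a state $(Y,w)$ on $D$, such that:
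\begin{itemize}
\item[(a)] the values of $w$ are conjugate to the image of $a_\nu$, and the product along any $p$-line of $D$, from bottom to top, is the image of a commutator of weight $|p|$;
\item[(b)] $|1|\leq|2|\leq\dots\leq|m|\leq\min(d,n-d)$, where $m$ is the number of directions;
\item[(c)] if $2d\leq n$, the state is good; if $2d>n$, the frame has no $(m+1)$-squares.
\end{itemize}
Condition (c) is the standing convention of Lemma \ref{extend}.

\par\vspace{.2cm}
\emph{The roots.} Let $\Lambda_i$ be the subgraph of $\Lambda$ induced on $\{1,\dots,i\}$. The $i$th root has weight $1$ and carries $x_i$, and its subgroup $N_\nu$ is the normal closure of $x_{i+1},\dots,x_r$. Its frame is the set $D_0\subseteq\{0,1\}^{i-1}$ of the characteristic vectors of the cliques of $\Lambda_{i-1}$. This set is median, since any two vertices in the median of three cliques lie together in one of them. Every edge of direction $p$, oriented upwards, carries $x_p$; all directions have weight $1$; and there are no $c$-squares. The block $Y$ consists of the cliques of neighbours of $i$, and $w$ is the constant $x_i$. This is a good state, $\Gamma(D_0)=\Lambda_{i-1}$, and $K(Y)$ is the set of neighbours of $i$ in $\Lambda_i$.

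Every frame in the tree of this root will be a term $D_l$ or $D_l^-$ of a chain of enlargements $D_0,\ D_1=D_0^*,\ D_2=D_1^*,\dots$, the chain depending on the node.

\par\vspace{.2cm}
\emph{The children.} Let $\nu$ be a node of weight $d<n$, and put $Y_0=Y$. Suppose that $(Y_{j-1},w)$ is a state on $D$ over $A/N_j$, where $N_j$ is the normal closure of $N_\nu$ and $a_{\nu_1},\dots,a_{\nu_{j-1}}$. If $Y_{j-1}\neq D$, Lemma \ref{extend} gives a block $Y_j=Z$ and a direction $p_j$. By (a) and (\ref{defect}), a value of $u$ is the image of a commutator $a_{\nu_j}$ of weight
$$
d_j=d+|p_j|\leq n.
$$
This defines the $j$th child $\nu_j$. Over $A/N_{j+1}$ the pair $(Y_j,w)$ is a state, good if $2d\leq n$, and we continue until $Y_s=D$.

If $d_j<n$, put $N_{\nu_j}=N_j$, and choose the frame and state of $\nu_j$ as follows. Start with
\begin{itemize}
\item the state $(Y^*,u^*)$ on $D^*$, the new direction having weight $d$, if $2d\leq n$;
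\item the state $(B\times\{0\},u)$ on $D$, if $2d>n$.
\end{itemize}
If $2d_j\leq n$, keep this state, which is good by Lemma \ref{enlarge}. If $2d_j>n$, use Lemma \ref{retreat} to move it back along the chain
\begin{equation}\label{chain}
\cdots\to D_l^*\to D_l^-\to D_l=D_{l-1}^*\to D_{l-1}^-\to\cdots\to D_0^-,
\end{equation}
and stop at the first frame $D_l^-$ whose last direction has weight at most $n-d_j$. Such a frame exists, since all directions of $D_0^-$ have weight $1$. Conditions (a)--(c) hold for $\nu_j$; for (a), note that every new line either repeats the product along an old line or has a value of $w$ as its product. The weights increase strictly along each branch, so the forest is finite.

\par\vspace{.2cm}
\emph{Centrality.} Let $\nu$ be a node of weight $d<n$ in the $i$th tree. Over $A/N_{s+1}$, the function $w$ is parallel and periodic on all of $D$. Hence $w(0)$ commutes with $\lambda_p(0)$ whenever the $p$-line through $0$ lies in $D$. For $p<i$ this line does lie in $D$, and $\lambda_p(0)=x_p$. If $\nu$ is not the root, the same holds for $p=i$, the direction added in the first enlargement; and if $\nu$ is the root, then $w(0)=x_i$. Since $x_{i+1},\dots,x_r\in N_\nu$, we conclude that
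\begin{equation}\label{central}
a_\nu\text{ is central modulo the normal closure of }N_\nu,\,a_{\nu_1},\dots,a_{\nu_s}.
\end{equation}

\par\vspace{.2cm}
\emph{The number of nodes.} Congruences below are modulo $t^{n+1}$ in $\mathbb Z[[t]]$. For a node $\nu$ of weight $d$, put
$$
E_\nu=1-t^d\,\frac{P(K(Y))}{P(\Gamma(D))}\quad\text{if }d<n,\qquad E_\nu=1-t^n\quad\text{if }d=n.
$$
We claim that, for $d<n$,
\begin{equation}\label{rec}
E_\nu\equiv(1-t^d)\,E_{\nu_1}\cdots E_{\nu_s}.
\end{equation}
Write $\Gamma=\Gamma(D)$ and $K_j=K(Y_j)$, and let $L_j$ be the set of neighbours of $p_j$ in $K_{j-1}$. Let $\Gamma_j$ be obtained from $\Gamma$ by adding a vertex of weight $d$ joined to $K_j$. By (\ref{cone}),
$$
P(\Gamma_0)=E_\nu P(\Gamma),\qquad P(\Gamma_s)=(1-t^d)P(\Gamma),\qquad
\frac{P(\Gamma_{j-1})}{P(\Gamma_j)}=1-t^{d_j}\frac{P(L_j)}{P(\Gamma_j)}.
$$
It is therefore enough to show that the last expression is congruent to $E_{\nu_j}$. This is clear if $d_j=n$. Otherwise, observe that the expression is unchanged modulo $t^{n+1}$ when vertices or edges of weight greater than $n-d_j$ are deleted from $\Gamma_j$ and from its subgraph $L_j$.

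The state with which the construction of $\nu_j$ starts has $K=L_j$. Its graph is $\Gamma_j$ if $2d\leq n$, by Lemma \ref{enlarge}; if $2d>n$, it is $\Gamma_j$ with a vertex of weight $d>n-d_j$ deleted. In (\ref{chain}), a step $D_l^-\to D_l$ deletes a vertex of weight greater than $n-d_j$. A step $D_l^*\to D_l^-$ deletes one edge $\{v,p\}$, whose weight $|v|+|p|$ is that of the node for which this enlargement was made. That weight is either $d_j$, which exceeds $n-d_j$ whenever (\ref{chain}) is used, or the weight of the vertex deleted in the preceding step. By Lemma \ref{retreat}, the set $K$ loses only deleted vertices. This proves (\ref{rec}).

For the $i$th root, $E_\nu=P(\Lambda_i)/P(\Lambda_{i-1})$ by (\ref{cone}). Multiplying over the roots and applying (\ref{rec}) repeatedly, we obtain
$$
P(\Lambda)\equiv\prod_{\nu}\bigl(1-t^{d(\nu)}\bigr),
$$
the product being over all nodes. Comparison with (\ref{ranks}) shows, by induction on $d$, that there are exactly $\phi_d$ nodes of weight $d$ for every $d\leq n$.

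\par\vspace{.2cm}
\emph{Conclusion.} Let $R\subseteq\gamma_n(A)$ be the normal closure of the $\phi_n$ commutators $a_\nu$ with $d(\nu)=n$, and let $G=A/R$. Order the nodes as follows: the trees are taken in the order $r,r-1,\dots,1$, and within a tree the subtrees of $\nu_1,\dots,\nu_s$ are listed in turn, followed by $\nu$. Then every $N_\nu$ is the normal closure of certain $a_\mu$ with $\mu<\nu$, and the children of $\nu$ precede $\nu$.

By (\ref{central}) and induction, the images of the subgroups $\langle a_\mu\mid\mu\leq\nu\rangle$ form a central series of $G$ with cyclic factors. It reaches $G$, because the roots carry the generators. The nodes of weight $n$ contribute trivial factors, and
$$
h=\phi_1+\dots+\phi_{n-1}
$$
factors remain. On the other hand, $G$ maps onto $A/\gamma_n(A)$, which has Hirsch length $h$. Hence all the $h$ factors are infinite cyclic, and $G$ is torsion-free of Hirsch length $h$. The kernel $\gamma_n(A)/R$ has Hirsch length zero, so it is finite, and therefore trivial.\epf

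Recall that, for a finite presentation of a group $G$, the number of generators minus the number of relators is at most $\operatorname{rank}H_1(G)-d(H_2(G))$, where the homology is integral and $d(-)$ denotes the least number of generators \cite{Epstein}. The maximum of this difference over all finite presentations is the \emph{deficiency} of $G$, and $G$ is \emph{efficient} if the bound is attained.

\begin{theorem}
If $\Lambda$ has $\epsilon$ edges and $n\geq2$, then $A/\gamma_n(A)$ is efficient, of deficiency $r-\epsilon-\phi_n$. In particular, the free nilpotent group $F/\gamma_n(F)$ is efficient, and the least number of relators in a finite presentation of it is $W(r,n)$.
\end{theorem}

\pf Theorem \ref{main} gives a presentation with $r$ generators and $\epsilon+\phi_n$ relators. The five-term homology sequence yields an exact sequence
$$
H_2(A)\to H_2(A/\gamma_n(A))\to\gamma_n(A)/\gamma_{n+1}(A)\to0.
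$$
The edges of $\Lambda$ give classes in $H_2(A)$ whose images $x_i\wedge x_j$ in $H_2(A/\gamma_2(A))$ are linearly independent. So $H_2(A/\gamma_n(A))$ has rank at least $\epsilon+\phi_n$, while $H_1(A/\gamma_n(A))=\mathbb Z^r$. The last assertion follows because every presentation has at least $r$ generators.\epf

\begin{cor}
Let $c_1,\dots,c_{W(r,n)}$ be the basic commutators of weight $n\geq 2$ in $F$. There are elements $z_i\in\gamma_{n+1}(F)$ such that $\gamma_n(F)$ is the normal closure of the products $c_iz_i$.
\end{cor}

\pf The relators of Theorem \ref{main} generate $\gamma_n(F)/\gamma_{n+1}(F)$, and so form a basis of it. The $c_i$ form another (\cite{Hall}, Chapter 11). The change of basis can be realised by Nielsen transformations of the relators, and these preserve the normal closure.\epf

\noindent{\bf Remark.} The relation module $\gamma_n(F)/[\gamma_n(F),\gamma_n(F)]$ maps onto the trivial module $\gamma_n(F)/\gamma_{n+1}(F)$. Hence it needs exactly $W(r,n)$ generators, and the standard presentation of a free nilpotent group has no relation gap.

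\section{Example}

Let us carry out the construction for $F=F(x_1,x_2)$ and $n=4$. Write $(g,h)=g^hg^{-1}$. The root $x_1$ has no children. The root $x_2$ has one child $c$, which has two children $c'$ and $c''$:
$$
c=(x_2,x_1),\qquad c'=(c,x_2),\qquad c''=(c^{x_1^{-1}},x_1).
$$
The node $c'$ has two children and $c''$ has only one. They are the $W(2,4)=3$ relators
$$
(c',\,x_2^{x_1}),\qquad \bigl((c')^{x_1^{-1}},\,x_1\bigr),\qquad (c'',\,x_1).
$$
The first two make $c'$ central. Modulo $c'$, the element $c$ commutes with $x_2$, and hence with $x_2^{x_1}=cx_2$. So $c^{x_1^{-1}}$, and therefore $c''$, commutes with $x_2$ without any further relator, and the third relator makes $c''$ central modulo $c'$.

The savings accumulate with the weight. For example, the free nilpotent group of rank $2$ and class $9$, which is defined by the $256$ left-normed commutators $[x_2,x_1,x_{i_3},\dots,x_{i_{10}}]$, has a presentation with $W(2,10)=99$ relators and none with fewer.

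\begin{thebibliography}{99}

\bibitem{CSV} R. Charney, N. Stambaugh and K. Vogtmann, Outer space for untwisted automorphisms of right-angled Artin groups, \emph{Geom. Topol.} {\bf 21} (2017), 1131--1178.

\bibitem{DK} G. Duchamp and D. Krob, The lower central series of the free partially commutative group, \emph{Semigroup Forum} {\bf 45} (1992), 385--394.

\bibitem{Epstein} D. B. A. Epstein, Finite presentations of groups and $3$-manifolds, \emph{Quart. J. Math. Oxford} (2) {\bf 12} (1961), 205--212.

\bibitem{Hall} M. Hall, Jr., \emph{The Theory of Groups}, Macmillan, New York, 1959.

\bibitem{Jackson} D. A. Jackson, Basic commutators in weights six and seven as relators, \emph{Comm. Algebra} {\bf 36} (2008), 2905--2909.

\bibitem{JGS1} D. A. Jackson, A. M. Gaglione and D. Spellman, Basic commutators as relators, \emph{J. Group Theory} {\bf 5} (2002), 351--363.

\bibitem{JGS2} D. A. Jackson, A. M. Gaglione and D. Spellman, Weight five basic commutators as relators, in \emph{Computational Group Theory and the Theory of Groups, II}, Contemp. Math. {\bf 511}, Amer. Math. Soc., 2010.

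\bibitem{MM} P. Moravec and R. F. Morse, Basic commutators as relations: a computational perspective, in \emph{Computational Group Theory and the Theory of Groups, II}, Contemp. Math. {\bf 511}, Amer. Math. Soc., 2010.

\bibitem{Mulder} H. M. Mulder, The structure of median graphs, \emph{Discrete Math.} {\bf 24} (1978), 197--204.

\bibitem{PS} S. Papadima and A. I. Suciu, Algebraic invariants for right-angled Artin groups, \emph{Math. Ann.} {\bf 334} (2006), 533--555.

\bibitem{Sims} C. C. Sims, Verifying nilpotence, \emph{J. Symbolic Comput.} {\bf 3} (1987), 231--247.

\end{thebibliography}

\end{document}
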